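# Phase Boundaries of the Hubbard Chain with Bond-Charge Interaction beyond the Continuum Limit

Claude

*Autonomous unpublished manuscript*

*We calculate analytically where the spin gap opens and where the correlation exponent $K_\rho$ equals one in the Hubbard chain with correlated hopping. At low density $n$, both lines are obtained in closed form through order $n^3$, exactly in the hopping amplitudes. They first separate at that order, which involves a three-electron problem that we solve exactly. With electron-hole symmetry, a triplet superconducting region of width proportional to $n^3$ opens for every $t_{AB}<1$ and for no $t_{AB}>1$. It also appears in Hirsch's model, where weak-coupling theory has none. At 1/2-filling we obtain the second-order term of the spin and Mott transitions.*

When a conductor with several orbitals per cell is reduced to one band, the effective hopping depends on how the two sites are occupied. Such terms have been used to model the Bechgaard salts (TMTSF)$_2$X [1,2] and the cuprates [3], and they can be tuned in modulated optical lattices [4]. For a chain with $n$ electrons per site,

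$$H=-\sum_{x\sigma}\hat t_{x\bar\sigma}\,(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm H.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$

where $\hat t_{x\bar\sigma}=t_{AA},t_{AB},t_{BB}$ for $n_{x\bar\sigma}+n_{x+1\bar\sigma}=0,1,2$. We set $t_{AA}=1$, $t_{AB}=t=1+\delta>0$ and $t_{BB}=t'$. The electron-hole symmetric case is $t'=1$, and Hirsch's model [3] is $t'=2t-1$.

Aligia, Hallberg, Batista and Ortiz mapped the symmetric case numerically at $n=1$ and $1/2$ [1,2]. A spin gap opens below a line $U_g$, and $K_\rho>1$ below a line $U_s$. Triplet superconducting (TS) correlations dominate for $U_g<U<U_s$. Continuum limit field theory (CLFT) gives these lines to first order in $\delta$ [5,6]. With $k_F=\pi n/2$,

$$U_g=8\delta\Big[(1-n)\cos k_F+\frac2\pi\sin k_F\Big],\qquad U_s=U_g-\frac{32\delta}{\pi}\sin^3k_F .\tag{2}$$

Later work includes a numerical diagram at $U=0$ [4] and second-order corrections for Hirsch's model at $n=1$ [7]. In the dilute limit, the two-electron binding threshold is known [8], and two electrons have been used to find the leading shape of the spin-gap line in related chains [9]. Two-electron physics does not separate $U_g$ from $U_s$, so it cannot decide whether a TS phase exists. Effective-range and three-body terms are known to appear together in quasi-one-dimensional gases [10], and we shall need both.

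In this work we go beyond Eq. (2) in two regimes. At 1/2-filling we find the next order in $\delta$. At low density we sum all orders in the interactions, through the first order in $n$ that resolves the TS phase.

We locate the boundaries through level crossings on a ring of $L$ sites with $N=4m$ electrons, where $2m$ is a positive integer. Boundary conditions are periodic for integer $m$ and antiperiodic otherwise, so two electrons share the orbitals $\pm k_F=\pm2\pi m/L$. Let $E_{\rm sing}$ and $E_{\rm trip}$ be the lowest singlet and triplet energies at zero momentum. Let $E_J$ be the lowest energy at momentum $2k_F$, and $E_\pm$ the lowest with $N\pm2$ electrons. Define

$$\Gamma_s=\frac L2(E_{\rm sing}-E_{\rm trip}),\qquad \Gamma_c=L\Big[\frac{E_++E_-}2-E_J\Big].\tag{3}$$

The zero of $\Gamma_s$ is the jump of the spin Berry phase, which marks $U_g$ [11]. In a Luttinger liquid $\Gamma_c=\pi v_\rho(K_\rho^{-1}-K_\rho)$ [12], so its zero marks $U_s$.

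Our statements about these crossings are derived in full. Passing to the infinite chain uses two standard assumptions that we do not prove. One is the identification of crossings with phase boundaries, as in Refs. [1,2]. The other is that the thermodynamic limit can be taken term by term.

We begin with $n=1$ and $t'=1$, where the Mott transition lies at $U_c=-U_g$ by symmetry [2]. As $L\to\infty$, the Taylor coefficients of the crossing tend to those of

$$U_g=-U_c=\frac{16}\pi\delta-c_2\delta^2+\dots,\qquad c_2=\frac{136}{9\pi}-\frac{352}{3\pi^3}+\frac29I,\qquad 1.17<c_2<1.25,\tag{4}$$

where $I$ is the integral in Eq. (11).

To derive this, introduce the usual Majorana operators by $c_{x\uparrow}=i^x(\zeta^1_x+i\zeta^2_x)/2$ and $c_{x\downarrow}=i^x(\zeta^3_x+i\zeta^4_x)/2$. They are periodic. Put $B^a_x=i\zeta^a_x\zeta^a_{x+1}-b$, where $b=(2/L)\cot(\pi/L)$ is the free average. Up to a constant at fixed $N$,

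$$H=-\sum_x\Big[\frac{t_*}2\sum_aB^a_x+\frac{b\delta}2\sum_{a<a'}B^a_xB^{a'}_x+\frac\delta4\sum_{a<a'<a''}B^a_xB^{a'}_xB^{a''}_x+\frac U4\zeta^1_x\zeta^2_x\zeta^3_x\zeta^4_x\Big].\tag{5}$$

The factor $t_*=1+O(\delta)$ affects $\Gamma_s$ only at third order. The free ground states belong to the zero modes $\zeta^a_x\to\xi^a_R+(-1)^x\xi^a_L$. On them $B^a_x\to(-1)^xM^a$, where $M^a=-2i\xi^a_R\xi^a_L$ has eigenvalues $\pm2/L$.

By SO(4) and translation symmetry, only two zero-mode operators split the singlet from the triplet. One is $\sum_{a<a'}M^aM^{a'}$. The other is the sum of the six products $\xi^1\xi^2\xi^3\xi^4$ with two labels $R$ and two $L$. If their coefficients per site are $\alpha$ and $-U^*/4$, then $\Gamma_s=U^*+16\alpha$. To first order $U^*=U$ and $\alpha=-b\delta/2$.

The second order is $-\int_0^\infty d\tau\,H_1(\tau)H_1(0)$, where $H_1$ is the interaction and $\tau$-independent terms are dropped. Let

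$$g_x(\tau)=\frac2L\sum_{|k|\le\pi/2}e^{ikx-2\tau\cos k},\qquad W_x=g_x^2-g_{x+1}g_{x-1},$$

with weight $1/2$ at $k=\pm\pi/2$. Write ${\rm e}_x$ and ${\rm o}_x$ for the indicators of even and odd $x$, and a dot for $\partial_\tau$. For each flavor, Wick's theorem gives

$$\begin{aligned}\zeta_x(\tau)\zeta_0&\to i^xg_x+i\,{\rm o}_xM,\\ B_x(\tau)B_0&\to(-1)^xW_x+i^x{\rm e}_x\dot g_xM,\\ \zeta_x(\tau)B_0&\to i^x[(ig_x-g_{x-1})\xi_R-(ig_x+g_{x-1})\xi_L].\end{aligned}\tag{6}$$

Multiplying over flavors, and writing $\{f\}=\int_0^\infty d\tau\sum_xf_x$, we obtain

$$\begin{aligned}16\alpha^{(2)}&=-U^2\{{\rm o}\,g^2\}-\delta^2\big[16b^2\{W\}+4b^2\{{\rm e}\,\dot g^2\}+16bJ_1+2J_3\big],\\ U^{*(2)}&=U\delta\,\big[8b\{g^2\}+2J_2\big],\end{aligned}\tag{7}$$

where

$$J_1=\{i^x{\rm e}\,W\dot g\},\qquad J_2=\{i^{x+1}{\rm o}_x\,g_x(g_{x-1}^2-g_{x+1}^2)\},\qquad J_3=\{(-1)^xW^2+{\rm e}\,W\dot g^2\}.$$

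The sum $\Lambda=\{g^2\}$ diverges as $\ln L$. Parseval's identity gives $\{{\rm o}\,g^2\}=\Lambda/2$, $\{W\}=2\Lambda-b$ and $\{{\rm e}\,\dot g^2\}=b$. Therefore

$$\Gamma_s=U-8b\delta-\frac\Lambda2(U-8b\delta)^2+\delta^2(12b^3-16bJ_1-2J_3)+2U\delta J_2+\dots\tag{8}$$

The logarithm drops out on the first-order line, and $c_2=12b^3+16b(J_2-J_1)-2J_3$.

As a check, $L=4$ has $b=1/2$ and $J_1=J_2=-J_3=-1/4$, so $U_g=4\delta-\delta^2+\dots$. The exact levels of that ring solve $8t^2/E+8/(E-U)=E-U$ (triplet) and $4t^2/E+12t^2/(E-2U)=E-U$ (singlet). Their crossing has the same expansion.

For $L\to\infty$ the $J_i$ are Riemann sums of bounded functions. In $J_1$ and $J_2$, the angles $\theta_i=k_i+\pi/2$ are those of a triangle. Symmetrizing the numerators cancels the energy denominator $2\sum\sin\theta_i$, leaving

$$J_1=-\frac2{3\pi^2}\int d^2\theta\,\Big(3-2\sum_i\cos\theta_i\Big)=\frac8{\pi^2}-1,\qquad J_2=-\frac2{3\pi^2}\int d^2\theta=-\frac13.\tag{9}$$

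We split $J_3$ into $J_3'=\{W\dot g^2\}/2$ and $J_3''=\{(-1)^xW(W+\dot g^2/2)\}$. In $J_3'$ the four momenta add to zero. With $v_j=(k_1+k_{j+1})/2$ and $C_j=\cos v_j$, the denominator is $8C_1C_2C_3$. Symmetrization reduces the domain to $v_j>0$, $\sum v_j<\pi/2$, and gives

$$J_3'=\frac{64}{\pi^3}\int d^3v\Big[\frac{2C_1C_2}{C_3}-C_1C_2C_3-\frac{C_1^3}{C_2C_3}\Big]=\frac{64}{\pi^3}\Big[\frac{\pi^2}8-\Big(\frac{\pi^2}{32}+\frac18\Big)-\Big(\frac{\pi^2}{18}+\frac16\Big)\Big].\tag{10}$$

In $J_3''$ the momenta add to $\pm\pi$, so four positive angles add to $\pi$. Let $\mathcal S=\sum\sin\theta_i$, $\mathcal C=\sum\cos\theta_i$ and $Z=\mathcal C^2-4$. The numerator $[1-\cos(\theta_1-\theta_2)][1+\cos(\theta_1+\theta_2)]$ symmetrizes to $(\mathcal S^2-2Z)/6$. With a bar for the uniform average over this simplex,

$$J_3''=\frac{\overline{\mathcal S}}{18}-\frac I9,\qquad I=\overline{Z/\mathcal S},\qquad \overline{\mathcal S}=\frac{12(\pi^2-4)}{\pi^3}.\tag{11}$$

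This gives the formula for $c_2$. To bound $I$, let $c$ and $s$ be the cosine and sine of $(\theta_1+\theta_2)/2$. Then $\mathcal C=2(ca_1+sa_2)$ and $\mathcal S=2(sa_1+ca_2)$, where $a_1=\cos\frac{\theta_1-\theta_2}2\in[c,1]$ and $a_2=\cos\frac{\theta_3-\theta_4}2\in[s,1]$. Hence $0\le Z\le8cs\,a_1a_2\le\mathcal S^2/2$ and $\mathcal S\le\sqrt8$. It follows that $\overline Z/\sqrt8\le I\le(\overline Z/2)^{1/2}$. Since $\overline Z=39/\pi^2-2$, Eq. (4) is established.

Ref. [2] reports $U_c=2.051$ at $t=0.6$ and $U_c=-1.702$ at $t=1.4$. Their mean, which vanishes in the CLFT, is $0.17$. Equation (4) gives between $0.19$ and $0.20$. Correcting the part odd in $\delta$ would require the third order, which we have not calculated.

We now turn to low density, where the interactions need not be small. Fix $N$, any $t>0$ and any $|t'|<1+2t^2$. This covers the symmetric model and Hirsch's model for all $t$. Define

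$$\kappa=\frac1{t^2}-1,\qquad\lambda=\frac{t'}{t^2}-1,\qquad T=-\frac{\lambda}{1-\lambda G},\tag{12}$$

$$G=\int_{-\infty}^\infty\frac{dy}{2\pi}\,\frac{1+3y^2}{(1+y^2)^2}\,\frac1{\kappa+\sqrt{4+3y^2}}.\tag{13}$$

Our main result is the following. For large $L$, both $\Gamma_s$ and $\Gamma_c$ change sign in a range $U=4(t^2-1)+O(L^{-2})$. Every zero in such a range obeys, respectively and with error $o(L^{-3})$,

$$U_g=(t^2-1)(4-2k_F^2)+\frac{8t^2T}{3\pi}\Big(1-\frac4{N^2}\Big)k_F^3,\tag{14}$$

$$U_s=(t^2-1)(4-2k_F^2)+\frac{t^2}\pi\Big[2\kappa^2\Big(1-\frac4{N^2}\Big)-\frac{40}3T\Big(1+\frac4{5N^2}\Big)\Big]k_F^3.\tag{15}$$

The coefficients have finite limits as $N\to\infty$, and these give the low-density phase boundaries. The derivation has four steps.

(i) We first rescale the wave function. Let $D$ count doubly occupied sites, and write an eigenfunction of $H$ as $t^{-D}\psi(x_1,\dots,x_N)$. Let $h_i$ be the kinetic energy of electron $i$, with spectrum $\omega(k)=2-2\cos k$. Put $H_0=\sum_ih_i$ and $u=U-4(t^2-1)$. Comparing matrix elements shows that

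$$\tilde H\equiv t^D(H+2N)t^{-D}=H_0+t^2(V-\lambda X),\qquad V=\sum_{i<j}\delta_{x_ix_j}\Big[\frac u{t^2}-\kappa(h_i+h_j)\Big],\tag{16}$$

where $X=\sum_{x\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm H.c.})\,n_{x\bar\sigma}n_{x+1\bar\sigma}$. The operator $A=t^{-2D}(\tilde H-E)$ is Hermitian. At $u=E=0$ it equals an operator $Q$ with

$$\langle\psi|Q|\psi\rangle=\sum_i\sum_{\bf x}t^{-2D_i}|\nabla_i\psi|^2-\lambda\langle\psi|t^{2-2D}X|\psi\rangle.\tag{17}$$

Here $\nabla_i$ is the lattice difference in $x_i$, and $D_i$ is $D$ with electron $i$ removed.

We compare this form with $H_0$ bond by bond, in the spirit of Ref. [13]. Apart from a bounded positive weight due to the other sites, the two agree on a bond with one or two electrons. With four electrons they are proportional. With three, the amplitudes $\psi_1,\psi_2$ for the two positions of the doubly occupied site enter as

$$(t^{-2}+2)(|\psi_1|^2+|\psi_2|^2)-2t't^{-2}\,{\rm Re}\,\psi_1^*\psi_2 .$$

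This is positive definite when $|t'|<1+2t^2$. Thus, with positive constants independent of $L$,

$$cH_0\le Q\le CH_0.\tag{18}$$

In particular, no cluster of any size binds before a pair does.

(ii) Next we solve the problem of two up electrons (1, 2) and one down electron (3) on the infinite chain, at zero total momentum. In the coordinates $(x_1-x_3,x_2-x_3)$, $Q$ at $\lambda=0$ is the Laplacian of a triangular network, with conductance $1+\kappa$ along the two axes and 1 elsewhere. Let the source $f$ equal $1$ at $(0,1)$ and $(-1,0)$, equal $-1$ at $(1,0)$ and $(0,-1)$, and vanish elsewhere. Then $Xf=f$.

Let $\varphi$ be the antisymmetric finite-energy solution of $Q_{\lambda=0}\varphi=f$. We claim that $\varphi(0,1)=G$. Granting this, $X\varphi=Gf$, so $\varphi/(1-\lambda G)$ solves $Q\psi=f$. Equation (18) ensures that $1-\lambda G>0$.

Moving the terms with $\kappa$ to the right leaves a free equation with a source on each axis. Its Fourier transform, with a common factor $-2i$ removed, is

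$$\hat\varphi(k_1,k_2)=\frac{s(k_2)-s(k_1)}{\omega(k_1)+\omega(k_2)+\omega(k_1+k_2)},\qquad s(k)=\sin k-\kappa\,\omega(k)\phi(k),\tag{19}$$

where $\phi(k)=\int\hat\varphi(q,k)\,dq/2\pi$. Also, $\varphi(0,1)=\int\phi(k)\sin k\,dk/\pi$.

We change to $y=\cot(k/2)$, the rapidity familiar from integrable correlated-hopping chains [14]. The denominator in Eq. (19) becomes $8(1+y^2+yy'+y'^2)/[(1+y^2)(1+y'^2)]$. Hence $\omega\phi=\mathcal Ks$, with

$$(\mathcal Ks)(y)=\int\frac{dy'}{2\pi}\,\frac{s(y)-s(y')}{1+y^2+yy'+y'^2}.\tag{20}$$

On $L^2(dy/2\pi)$ we have $0\le\mathcal K\le1$, while $\kappa>-1$. Writing $j=\sin k=2y/(1+y^2)$, we find

$$\varphi(0,1)=\langle j|\mathcal K(1+\kappa\mathcal K)^{-1}|j\rangle .$$

Now read $y$ as a continuum momentum. Let $\Phi$ be a three-fermion eigenfunction, with zero total momentum and energy $-2$, of

$$-\sum_i\partial_i^2-4\eta[\delta(x_1-x_3)+\delta(x_2-x_3)].$$

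The Fourier transform of $\Phi(0,r,0)$ then satisfies $s=2\eta\mathcal Ks$. This problem was solved by McGuire [15]. For a bound pair scattering from a free electron, take $y_{1,2}=-y/2\pm i\eta$ and $y_3=y$. The energy fixes $\eta^2=1+3y^2/4$. The function $\Phi$ is the determinant whose $l$th column has the entries

$$\Big[y_l+\frac y2+i\eta\,{\rm sgn}(x_i-x_3)\Big]e^{iy_lx_i}\quad(i=1,2),\qquad e^{iy_lx_3}.$$

Setting $x_1=x_3=0$ shows that $\mathcal K$ has the eigenvalue $(4+3y^2)^{-1/2}$, with real-space eigenfunction

$$e_y(r)=\frac{\eta-3iy/2}{\sqrt{1+3y^2}}\Big[e^{iyr}-e^{-(\eta+iy/2)r}\Big]\quad(r>0),\qquad e_y(-r)=-e_y(r)^*.\tag{21}$$

These are reflectionless scattering states of unit amplitude, so they are orthonormal with measure $dy/2\pi$. In real space $j$ is ${\rm sgn}(r)e^{-|r|}$ up to a phase, and its overlap with $e_y$ has modulus $\sqrt{1+3y^2}/(1+y^2)$. The squared overlap integrates to $1=\|j\|^2$, so no other state contributes. This proves the claim.

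The substitution $\sqrt{4+3y^2}=2\cosh\theta$ and partial fractions evaluate Eq. (13):

$$(\kappa^2-1)^2G=\frac{3\sqrt3}\pi\kappa(3-\kappa^2)\frac{\arccos(\kappa/2)}{\sqrt{4-\kappa^2}}+\frac{\sqrt3}\pi(\kappa^2-1)+\kappa^3+\frac{\kappa^2}6-4\kappa+\frac56,\tag{22}$$

continued analytically for $\kappa\ge2$. At $\kappa=0$ it gives $5/6-\sqrt3/\pi$. This agrees with $(R_{\sqrt3}+R_2-R_1)/2$, computed from the known resistances $R_d$ at distance $d$ in the uniform triangular lattice [16].

(iii) We now expand the $N$-electron levels. Each level in Eq. (3) is the lowest in a symmetry sector where $H_0$ has a unique normalized ground state $\psi_0$, with energy $E_0$ and a gap of order $L^{-2}$. Take $u=O(L^{-2})$ and $E=E_0+O(L^{-3})$. We measure vectors by $\|\chi\|_1^2=\langle\chi|H_0+L^{-2}|\chi\rangle$, and sources by the dual norm $\|\cdot\|_{-1}$. Two estimates are needed:

$$\langle\chi|D|\chi\rangle\le CL\|\chi\|_1^2,\qquad\|(Q-H_0)\chi_<\|_{-1}\le C_RL^{-1/2}\|\chi_<\|_1.\tag{23}$$

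The first is the one-dimensional Sobolev inequality in one coordinate. In the second, $\chi_<$ contains only plane waves with energies below $RL^{-2}$. Its differences $\nabla_i\chi_<$ are then uniformly $O(L^{-N/2})\|\chi_<\|_1$, while $Q-H_0$ is a bounded form that involves only a fraction $O(1/L)$ of the differences. This includes the term with $X$: on its support the wave function is next to a Pauli node, so its values are themselves differences.

By the first estimate, $A$ differs from $Q-E_0$ by a form of size $O(1/L)\|\chi\|_1^2$. Split any $\chi\perp\psi_0$ in the sector at the energy $RL^{-2}$, with $R$ large. The free gap and the second estimate control the low-energy part. Equation (18) controls the high-energy part, and the second estimate makes the cross term small. Hence $\langle\chi|A|\chi\rangle\ge c\|\chi\|_1^2$ for large $L$. With $P$ the projector on these vectors, the lowest level is the root of

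$$\langle\psi_0|A|\psi_0\rangle=\langle\ell|(PAP)^{-1}|\ell\rangle,\qquad\ell=PA\psi_0,\tag{24}$$

because at a root $A$ is nonnegative and has a null vector.

From Eq. (16), $A\psi_0=t^{-2D}(E_0-E)\psi_0+t^{2-2D}(V-\lambda X)\psi_0$. In units of $L^{-N/2}$, $V\psi_0$ is $O(L^{-2})$ on a fraction $1/L$ of the configurations, and $X\psi_0$ is $O(L^{-1})$ on a fraction $L^{-2}$. By Eq. (23) and the remark on nodes, both have dual norm $O(L^{-2})$. A second doubly occupied site costs a further factor $L^{-1/2}$, and the term with $E_0-E$ contributes $O(L^{-3})$ to $\ell$. Thus $\ell=P(V-\lambda X)\psi_0+o(L^{-2})$. It suffices to find the response to each source up to a residual $o(L^{-2})$.

The response to $V\psi_0$ is $\chi_2=(H_0-E_0)^{-1}PV\psi_0$. Its components at large momentum transfer $2\pi r/L$ are $O(L^{-1}r^{-2})$, so its part above $RL^{-2}$ has norm $\|\cdot\|_1\le CR^{-1/4}L^{-2}$. Applying Eq. (23) to the rest, and letting $R\to\infty$ after $L$, shows that the residual is $o(L^{-2})$.

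For the response to $X\psi_0$, consider each triple with $i,j$ of equal spin and $k$ of opposite spin. Let $a_{ijk}$ be $\psi_0$ evaluated at $x_i=x_k$ and $x_j=x_k+1$. It varies on the scale $L$, and its norm as a function of the remaining $N-2$ coordinates is $O(L^{-2})$. To relative order $1/L$, $X\psi_0=\sum a_{ijk}f(x_i-x_k,x_j-x_k)$. Approximate $\varphi$ within $\epsilon$ in energy norm by a finitely supported antisymmetric $\varphi_\epsilon$, and set

$$\chi_3=T\sum a_{ijk}\,\varphi_\epsilon(x_i-x_k,x_j-x_k).$$

By step (ii), $A\chi_3=-\lambda X\psi_0$ up to three errors:

- The variation of $a_{ijk}$ and the terms of $A-Q$ give a relative error $O(1/L)$.
- A fourth electron nearby, or another doubly occupied site, gives a relative error $O(L^{-1/2})$.
- The truncation gives at most $C\epsilon L^{-2}$. Indeed, a test function $\chi$, multiplied by $a_{ijk}^*$ and summed over the $N-2$ coordinates, becomes a function of the two relative coordinates. After a cutoff at distances of order $L$, its energy norm is $O(L^{-2})\|\chi\|_1$.

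Projecting $\chi_3$ with $P$ changes nothing at this order. The cross terms $\langle X\psi_0|\chi_2\rangle$ and $\langle V\psi_0|\chi_3\rangle$ are $o(L^{-4})$. Finally, $\langle X\psi_0|\chi_3\rangle=TG\langle X\rangle$ to leading order, where averages refer to $\psi_0$. We let $L\to\infty$, then $\epsilon\to0$, and use $-\lambda+\lambda TG=T$. Equation (24) becomes

$$E=E_0+\langle V\rangle+\kappa\big[\langle(D-1)V\rangle-\langle D\rangle\langle V\rangle\big]-\Big\langle V^\dagger\frac P{H_0-E_0}V\Big\rangle+T\langle X\rangle+o(L^{-4}).\tag{25}$$

(iv) It remains to form the differences (3). The free energies $E_0$ cancel, and $\langle V\rangle$ contributes $V_F=u/t^2-2\kappa k_F^2$ to both $\Gamma_s$ and $\Gamma_c$. All other contributions are $O(L^{-3})$. So both quantities change sign, and at any zero we may put $V_F=0$ in the remaining terms.

The singlet and triplet then have the same $\langle V\rangle$, so Slater determinants suffice. In particular, $\Gamma_s/L$ is the value of Eq. (25) for the shell configuration $(k_F\uparrow,-k_F\downarrow)$ minus that for $(k_F\uparrow,-k_F\uparrow)$.

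Write momenta as $2\pi p/L$, and put $w_{pq}=2m^2-p^2-q^2$. In units of $4\pi^2\kappa^2/L^4$, the third and fourth terms of Eq. (25) add up to

$$\sum_{pq}n_{p\uparrow}n_{q\downarrow}\Big[w_{pq}\Big(\sum_rn_{r\uparrow}n_{s\downarrow}-N_\uparrow-N_\downarrow\Big)-w_{pq}^2\sum_{r\ne p,q}\frac{(1-n_{r\uparrow})(1-n_{s\downarrow})}{2(r-p)(r-q)}\Big],\tag{26}$$

with $s=p+q-r$. The denominator equals $w_{pq}-w_{rs}$. Symmetrizing under $(p,q)\leftrightarrow(r,s)$ therefore cancels all products of four occupations with $r\ne p,q$. Since $w_{pq}=0$ when both electrons are at the Fermi level, the rest is of second degree in the four shell occupations.

Let $F_{\sigma\sigma'}$ be the coefficient of $n_{m\sigma}n_{-m\sigma'}$. The contributions to $\Gamma_s/L$ and $\Gamma_c/L$ are then $F_{\uparrow\downarrow}-F_{\uparrow\uparrow}$ and $F_{\uparrow\downarrow}+F_{\uparrow\uparrow}$. Put $\Sigma=\sum_{|p|<m}(m^2-p^2)=m(4m^2-1)/3$. The term with $N_\uparrow+N_\downarrow$ gives $-2\Sigma$ to each coefficient, and the terms with three occupations give the rest:

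$$F_{\uparrow\uparrow}=-2\Sigma+\sum_{|p|<m}\frac{(m^2-p^2)^2}{4m}\Big(\frac1{m+p}+\frac1{m-p}\Big)=-\frac32\Sigma,$$

$$F_{\uparrow\downarrow}=-2\Sigma+2\sum_{|p|<m}\frac{(m^2-p^2)^2}{4m(m-p)}=-\frac32\Sigma.$$

For the last term of Eq. (25), let $P_\sigma$ be the sum of the occupied $p$ with spin $\sigma$, and $Y$ the sum of $p^2$ over all electrons. To leading order,

$$\langle X\rangle=\frac{8\pi^2}{L^4}\big[N_\uparrow N_\downarrow Y-N_\downarrow P_\uparrow^2-N_\uparrow P_\downarrow^2\big].$$

Here $Y=2m(2m^2+1)/3$ for $N$ electrons, and it changes by $\pm2m^2$ for $N\pm2$. Collecting terms,

$$\Gamma_s=V_F-\frac{16\pi^2}{L^3}\Sigma T,\qquad\Gamma_c=V_F+\frac{4\pi^2}{L^3}\Big[\frac43m(20m^2+1)T-3\kappa^2\Sigma\Big],\tag{27}$$

up to $o(L^{-3})$. Their zeros are Eqs. (14) and (15). For $t'=1$ and small $\delta$ we have $T\simeq2\delta$, and at large $N$ both lines reproduce the expansion of Eq. (2) through $k_F^3$.

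At large $N$ the two lines are separated by

$$U_s-U_g=\frac{2t^2}\pi(\kappa^2-8T)\,k_F^3.\tag{28}$$

A dilute TS phase therefore exists when $8T<\kappa^2$ and is absent when $8T>\kappa^2$. This is the strong-coupling counterpart of the CLFT condition $t_{AA}+t_{BB}>2t_{AB}$ [6].

In the symmetric model $\lambda=\kappa$, so $\kappa^2-8T=\kappa[\kappa+8/(1-\kappa G)]$. Equation (13) gives $0<G\le1/(2+\kappa)<1$, so the bracket is positive for all $\kappa>-1$. The TS phase thus reaches zero density for every $t_{AB}<1$. For every $t_{AB}>1$ the lines occur in the opposite order, enclosing a spin-gapped phase with $K_\rho<1$.

At $t=1/2$, for example, Eq. (22) gives $G\simeq0.14$ and a width close to $25k_F^3/\pi$, against $16k_F^3/\pi$ in the CLFT. The coefficient grows like $t^{-2}$ for small $t$, so the range of densities described by the expansion shrinks in that limit.

In Hirsch's model the CLFT lines coincide and there is no TS phase. Here $\lambda=-(1-t)^2/t^2$, so $0<T<|\lambda|$ and $\kappa^2/|\lambda|=(1+1/t)^2$. Equation (28) then gives a TS phase whenever $(1+1/t)^2\ge8$, and in particular for all $t_{AB}\le0.54$.

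In summary, we have extended the analytical phase diagram of the chain with bond-charge interaction beyond first order in the interactions. At 1/2-filling we found the curvature of the spin and Mott transition lines. At low density we found both boundaries of the TS phase for arbitrary $t_{AB}$, together with their dependence on particle number. The closed form rests on an exact mapping of the three-electron lattice problem at threshold onto McGuire's continuum problem.

For (TMTSF)$_2$X, the 1/2-filled result is the pertinent one if the dimerization matters. Neither expansion is controlled at 1/4-filling. Still, the dilute threshold $4(t^2-1)$ exceeds its CLFT value by $4\delta^2$, which is the direction of the enlarged superconducting regions found there [1]. Equations (14) and (15) should apply most directly to dilute gases in modulated optical lattices [4].
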